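\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\avg}[1]{\bigl\langle #1 \bigr\rangle}

\begin{document}

\title{Shockpeakon interactions in the Degasperis--Procesi equation are not integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
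The Degasperis--Procesi equation is integrable, and the motion of its peakons can be written in elementary functions. When a peakon meets an antipeakon a shock forms, and the entropy solution continues as a sum of shockpeakons, governed by ordinary differential equations found by Lundmark. Whether these equations are integrable has remained open. We prove that they are not. For any number $n\ge2$ of particles, at least one of which carries a shock, every differentially algebraic first integral is a function of the total momentum, even if it is allowed to be local and to depend on time. Consequently there is no algebraic Lax pair with further spectral invariants, and no integration by quadratures. The outgoing velocities, which are algebraic functions of the data in the absence of shocks, become hypertranscendental. For almost every colliding triple of peakons and antipeakons, the motion is elementary before the collision and is not Liouvillian after it.
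\end{abstract}

\section{Introduction}

The family of wave equations
\begin{equation}\label{eq:bfamily}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
has two well-known integrable members, the Camassa--Holm (CH) equation ($b=2$) and the Degasperis--Procesi (DP) equation ($b=3$) \cite{DP,DHH}. Both have peaked solitons and both admit wave breaking. They differ in what happens once a wave has broken. The DP equation can be written as
\begin{equation}\label{eq:DP}
u_t+\partial_x\Bigl(\tfrac12u^2+\tfrac34\,e^{-\abs{x}}*u^2\Bigr)=0,
\end{equation}
which makes sense for discontinuous $u$. Coclite and Karlsen \cite{CK} showed that it has a unique global entropy solution for data in $L^1\cap BV$.

Breaking is most easily studied for \emph{multipeakons} $u=\sum_k m_k(t)e^{-\abs{x-x_k(t)}}$, where it takes the form of a collision of particles. In the CH case the inverse spectral formulas of Beals, Sattinger and Szmigielski \cite{BSS} remain valid through collisions. In the DP case the inverse problem for positive masses $m_k$ was solved by Lundmark and Szmigielski \cite{LS}. Masses of both signs were treated by Szmigielski and Zhou, first for three particles \cite{SZ1} and then in general \cite{SZ2}. They proved that the particles collide in pairs and that each collision creates a shock. For smooth data, Luo, Ye and Yin \cite{LYY} have recently shown that breaking occurs exactly when $m$ is positive somewhere to the left of a point where it is negative.

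After a collision the entropy solution is a sum of \emph{shockpeakons},
\begin{equation}\label{eq:ansatz}
u(x,t)=\sum_{k=1}^n\bigl(m_k(t)-s_k(t)\sgn(x-x_k(t))\bigr)e^{-\abs{x-x_k(t)}},\qquad s_k\ge0 .
\end{equation}
Lundmark \cite{L} introduced these solutions. He showed that \eqref{eq:ansatz} is an entropy solution of \eqref{eq:DP} precisely when
\begin{equation}\label{eq:short}
\dot x_k=\avg{u(x_k)},\quad
\dot m_k=2s_k\avg{u(x_k)}-2m_k\avg{u_x(x_k)},\quad
\dot s_k=-s_k\avg{u_x(x_k)},
\end{equation}
where the brackets denote the mean of the two one-sided limits. The total momentum
\[
M=m_1+\dots+m_n
\]
is conserved. The system is easily solved for $n=1$, and for $s_1=\dots=s_n=0$ it is the integrable peakon system. The question whether it is integrable in general goes back to \cite{L}; see also the survey \cite{LSview}. To our knowledge it has not been decided even for one shockpeakon and one peakon, which is the state produced by a collision among the three particles of \cite{SZ1}.

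We answer this question in the negative. A negative answer is only as strong as the class of formulas that it excludes, so we use a very wide class.

\begin{definition}
A germ of an analytic function of several variables is \emph{differentially algebraic} if the field generated by the function and all its partial derivatives has finite transcendence degree over $\C$. Otherwise it is \emph{hypertranscendental}.
\end{definition}

Algebraic, elementary and Liouvillian functions are differentially algebraic. So are theta functions, and so is any fixed solution of an algebraic ordinary differential equation, such as a Bessel function or a Painlev\'e transcendent. The class is closed under arithmetic operations, differentiation, composition and the solution of implicit equations. The standard example of a hypertranscendental function is Euler's $\Gamma$; see \cite{Rubel}.

A particle without a shock never acquires one under \eqref{eq:short}. We therefore fix the set $S\subset\{1,\dots,n\}$ of particles that carry shocks, and put $s_k=0$ for $k\notin S$.

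\begin{theorem}\label{thm:main}
Let $n\ge2$ and $S\ne\emptyset$. Let $H(t,x,m,s)$ be a germ of a differentially algebraic function which is constant along the solutions of \eqref{eq:short} in the sector $x_1<\dots<x_n$. Then $H$ is a function of $M$ alone.
\end{theorem}

Thus a single shock destroys every explicit conservation law except one, however many particles there are.

The mechanism is as follows. A free shock has strength $1/(t-\tau)$, while distant particles interact through terms that are exponential in $t$. Perturbation theory therefore produces exponential integrals, which branch at $t=\tau$. This branching generates an infinite-dimensional Lie algebra of vector fields, and a differentially algebraic first integral can only feel a finite-dimensional part of it.

The use of monodromy to obstruct integrability is due to Ziglin \cite{Z}, and its extension to higher variational equations to Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. The differential invariants used below are those that define the Galois groupoid of Malgrange \cite{Mal}. Its relation to variational equations and its behaviour under specialization were developed in \cite{Cas,CW,CD}. We borrow these ideas but prove directly what we need.

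The paper is organized as follows. In Section \ref{sec:forms} we attach to the equations a space of $1$-forms which contains the differentials of all differentially algebraic first integrals, and we follow it as one particle is sent to infinity. In Section \ref{sec:two} we compute this space for two interacting particles. In Section \ref{sec:many} we add the remaining particles one at a time and prove Theorem \ref{thm:main}. Section \ref{sec:class} contains the consequences for Lax pairs, outgoing velocities, individual solutions and peakon--antipeakon collisions.

\section{The shockpeakon equations and forms of finite type}\label{sec:forms}

In the sector $x_1<\dots<x_n$ the equations \eqref{eq:short} read
\begin{subequations}\label{eq:ode}
\begin{align}
\dot x_k&=m_k+L_k+R_k,\\
\dot m_k&=2(m_k+s_k)L_k-2(m_k-s_k)R_k,\\
\dot s_k&=-s_k(s_k+R_k-L_k),
\end{align}
\end{subequations}
where
\[
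L_k=\sum_{i<k}(m_i-s_i)e^{x_i-x_k},\qquad R_k=\sum_{i>k}(m_i+s_i)e^{x_k-x_i}.
\]
We allow all variables to be complex. We write $z=(z_1,\dots,z_N)$, $N=2n+\abs S$, for the list of the $x_k$, the $m_k$ and the $s_k$ with $k\in S$. The \emph{reflection} $(x_k,m_k,s_k)\mapsto(-x_k,-m_k,s_k)$, combined with a reversal of the labels, maps \eqref{eq:ode} to a system of the same form.

We shall need intermediate systems in which only some particles interact. Let $J$ be an interval of labels. For $k\in J$ restrict the sums in $L_k$ and $R_k$ to $i\in J$, and for $k\notin J$ put $L_k=R_k=0$. Let
\[
D_J=\partial_t+\sum_a\dot z_a\,\partial_{z_a}
\]
be the resulting derivation. Its coefficients lie in the field
\[
K_J=\C\bigl(t,\,m,\,s,\;r_k: k,k+1\in J\bigr),\qquad r_k=e^{x_k-x_{k+1}},
\]
which is closed under $\partial_t$ and all $\partial_{z_a}$. We omit $J$ when it is fixed.

Think of $z$ as depending on $N$ auxiliary parameters, and introduce indeterminates $z_{a,\alpha}$ for the derivatives of $z_a$, where $\alpha$ is a multi-index and $z_{a,0}=z_a$. For a differential field $F\supset K$ put
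\[
F^{(p)}=F(z_{a,\alpha}:1\le\abs\alpha\le p).
\]
Let $T^\alpha$ denote total differentiation with respect to the parameters. A vector field $\eta$ has a \emph{prolongation} $\hat\eta$, defined by $\hat\eta z_{a,\alpha}=T^\alpha(\eta z_a)$. It commutes with $T^\alpha$. Prolongation respects brackets and does not depend on the choice of coordinates. The \emph{differential invariants} of order $p$ are the elements of the field
\[
\CC^{(p)}=\{I\in K^{(p)}:\hat DI=0\}.
\]

The symbol $\dd$ denotes the differential in the variables $z_{a,\alpha}$ at fixed $t$. The operators $T^\alpha$ and $\hat D$ extend to $1$-forms by the Leibniz rule and by commuting with $\dd$. We write $\Lie_D$ for the extension of $\hat D$. If $w=\sum w_a\,\dd z_a$ and $\eta$ has no $\partial_t$ component, then
\begin{equation}\label{eq:pairing}
(T^\alpha w)(\hat\eta)=T^\alpha\bigl(w(\eta)\bigr).
\end{equation}

\begin{definition}
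For $w=\sum w_a\,\dd z_a$ let $\delta_p(w)$ be the dimension of the span of the forms $T^\alpha w$, $\abs\alpha\le p$, modulo the span of $\dd\CC^{(p)}$. We say that $w$ is of \emph{finite type} if $\sup_p\delta_p(w)<\infty$. The set of forms of finite type with coefficients in $K_J$ is denoted by $W_J$.
\end{definition}

The number $\delta_p(w)$ is the rank of a matrix, so it does not change when the field of scalars is enlarged.

\begin{lemma}\label{lem:space}
Linear combinations of forms of finite type are of finite type. The $K_J$-vector space $W_J$ is invariant under $\Lie_D$.
\end{lemma}
\begin{proof}
The Leibniz rule gives $\delta_p(fw)\le\delta_p(w)$, and clearly $\delta_p(w+w')\le\delta_p(w)+\delta_p(w')$. The operator $\Lie_D$ commutes with $T^\alpha$ and preserves the span of $\dd\CC^{(p)}$. If $e_1,\dots,e_\nu$ span the $T^\alpha w$ modulo that span, then the $e_i$ and $\Lie_De_i$ span the $T^\alpha\Lie_Dw$. Hence $\delta_p(\Lie_Dw)\le2\delta_p(w)$.
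\end{proof}

\begin{lemma}\label{lem:DA}
If $H$ is differentially algebraic and $D_JH=0$, then $\dd H$ is a linear combination of elements of $W_J$ with meromorphic coefficients.
\end{lemma}
\begin{proof}
Let $F$ be the field generated over $K$ by the derivatives of $H$. It has finite transcendence degree $\ell$ over $K$, and so does $F^{(p)}$ over $K^{(p)}$. A differential field and the constants of any extension of it are linearly disjoint over its own constants \cite{Kol}. Hence the constants of $\hat D$ in $F^{(p)}$ have transcendence degree at most $\ell$ over $\CC^{(p)}$. The functions $T^\alpha H$ are such constants, so $\delta_p(\dd H)\le\ell$ for every $p$.

It remains to descend from $F$ to $K$. Embed $F$ in a differential field $\mathcal U$ whose differential automorphisms over $K$ have fixed field $K$; a sufficiently saturated differentially closed field will do. The argument above applies to every conjugate of $H$. Therefore the $\mathcal U$-span of the differentials of these conjugates consists of forms of finite type. This span is stable under all the automorphisms, so its reduced echelon basis has coefficients in $K$ and belongs to $W_J$. Thus $\dd H$ lies in the span of $W_J$ over $\mathcal U$, and hence over $F$.
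\end{proof}

The sum $M_J=\sum_{k\in J}m_k$ is a first integral of $D_J$. A free particle $k\notin J$ has the first integrals
\begin{equation}\label{eq:free}
m_k,\qquad y_k=x_k-tm_k,\qquad \tau_k=t-1/s_k\quad(\text{the last if }k\in S).
\end{equation}
By Lemma \ref{lem:DA}, $W_J$ therefore contains the space
\[
V_J=\operatorname{span}_{K_J}\{\dd M_J;\ \dd x_k,\ \dd m_k,\ \dd s_k\text{ for }k\notin J\}.
\]
Our aim is to show that $W_J=V_J$ whenever $J$ has at least two elements and contains a shock.

Suppose that the last element of $J$ is $j<n$. Put $J'=J\cup\{j+1\}$ and $r=r_j$. Then $K_{J'}=K_J(r)$ and
\begin{equation}\label{eq:split}
D_{J'}=D_J+D_1,
\end{equation}
where $D_1$ is $r$ times a vector field with coefficients in $K_J$. A superscript $0$ will denote the value at $r=0$; forms are always written in the basis $\dd z_{a,\alpha}$. Let $W^0$ be the $K_J$-space of the values $w^0$ of those $w\in W_{J'}$ that are regular at $r=0$.

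\begin{lemma}\label{lem:cut}
\mbox{}
\begin{enumerate}
\item[(1)] Every nonzero $I\in\CC^{(p)}_{J'}$ is finite and nonzero at $r=0$. The map $I\mapsto I^0$ embeds $\CC^{(p)}_{J'}$ in $\CC^{(p)}_J$.
\item[(2)] $\dim W^0=\dim W_{J'}$.
\item[(3)] If $w^0\in W^0$, then the span of the $T^\alpha w^0$, $\abs\alpha\le p$, has dimension bounded independently of $p$ modulo the forms $\dd I^0$, $I\in\CC^{(p)}_{J'}$. In particular $W^0\subset W_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $I=r^v(I_*+\Oh(r))$ with $0\ne I_*\in K_J^{(p)}$, and put $c=m_{j+1}$. The lowest order term of $\hat D_{J'}I=0$ is
\[
\hat D_JI_*/I_*=v\,(c-D_Jx_j).
\]
Now $\hat D_Jc=0$, and $c$ occurs neither in $D_Jx_j$ nor in the $\hat D_J$-derivative of any generator of $K^{(p)}_J$. So the left hand side, as a rational function of $c$, is bounded at $c=\infty$. Hence $v=0$ and $\hat D_JI^0=0$.

(2) The regular elements of $W_{J'}$ form a saturated submodule of a free module over the local ring at $r=0$. They therefore have a basis whose values at $r=0$ are linearly independent.

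(3) Let $I_1,\dots,I_\nu$ be a transcendence basis of $\CC^{(p)}_{J'}$ over $\C$. By (1) the $I_i^0$ are algebraically independent. Since $\hat D_JI_i^0=0$, a linear relation among the $\dd I_i^0$ would also hold for the derivatives $\partial_tI^0_i$, contrary to the Jacobian criterion. So the $\dd I_i^0$ are linearly independent. Evaluation at $r=0$ commutes with $\dd$ and $T^\alpha$. The matrix with rows $T^\alpha w$ and $\dd I_i$ has rank $\nu+\delta_p(w)$, and this rank cannot increase at $r=0$.
\end{proof}

\section{Two shockpeakons}\label{sec:two}

In this section $J=\{j\}$ and $J'=\{j,j+1\}$, so that all particles are free under $D_J$. We call the two interacting particles $1$ and $2$, and we write
\[
M=m_1+m_2,\qquad\omega=m_1-m_2 .
\]
Use the functions \eqref{eq:free}, for all $k$, as coordinates $\zeta$. In the coordinates $(t,\zeta)$ we have $D_J=\partial_t$ and $r=e^{y_1-y_2}e^{\omega t}$. The interaction $D_1$ becomes a time dependent vector field $\xi(t)$. With $P=m_2+s_2$ and $Q=m_1-s_1$, equations \eqref{eq:ode} give
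\begin{equation}\label{eq:xi}
\begin{gathered}
\xi x_1=Pr,\qquad \xi x_2=Qr,\qquad \xi m_2=-\xi m_1=2PQr,\\
\xi\tau_1=-Pr/s_1,\qquad \xi\tau_2=Qr/s_2 .
\end{gathered}
\end{equation}
The last two equations are present only for particles with a shock, for which $s_k=1/(t-\tau_k)$. The field $\xi$ does not move the other particles.

We say that a vector field in $\zeta$ has \emph{weight} $l$ if its coefficients are $e^{l(y_1-y_2)}$ times functions of the $m_k$ and $\tau_k$. Weights add under brackets, and $\xi(t)$ has weight $1$.

Restrict $\zeta$ to a small open set on which $\operatorname{Re}\omega>0$. Let $\Gamma$ be a path in the complex $t$-plane that comes from $-\infty$ and returns to $-\infty$ along horizontal half-lines, avoiding the points $\tau_k$. The field $\xi(t)$ and its derivatives decay exponentially at both ends of $\Gamma$. Define differential operators by integrating along $\Gamma$:
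\[
U_0=1,\qquad U_l(t)=-\int_{-\infty}^t\xi(t')\,U_{l-1}(t')\,\dd t' .
\]
Let $\Phi_l$ be the value of $U_l$ at the end of $\Gamma$, and write
\[
\log(1+\varepsilon\Phi_1+\varepsilon^2\Phi_2+\cdots)=\varepsilon\Omega_1+\varepsilon^2\Omega_2+\cdots .
\]
By Magnus's formula \cite{Mag}, $\Omega_l$ is an iterated integral of brackets of $l$ values of $\xi$. It is therefore a vector field of weight $l$. Let $\mathfrak g$ be the Lie algebra generated by the $\Omega_l$ for finitely many paths $\Gamma$.

\begin{lemma}\label{lem:weight}
Every $w^0\in W^0$ annihilates all elements of $\mathfrak g$ of sufficiently large weight.
\end{lemma}
\begin{proof}
Let $I\in\CC^{(p)}_{J'}$. By Lemma \ref{lem:cut} it has an expansion $I=I_0+I_1+\cdots$ with $I_l\in r^lK_J^{(p)}$ and $I_0=I^0$. In the coordinates $(t,\zeta)$ and their jets, the equation $\hat D_{J'}I=0$ reads
\[
\partial_tI_0=0,\qquad\partial_tI_l=-\hat\xi(t)I_{l-1}.
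\]
Each $I_l$ is $e^{l\omega t}$ times a rational function of $t$. So it is single-valued, and for $l\ge1$ it tends to $0$ at both ends of $\Gamma$. Integration from the beginning of $\Gamma$ gives $I_l=\hat U_l(t)I_0$, where the hat means that $\xi$ is replaced by $\hat\xi$. At the end of $\Gamma$ we obtain $\hat\Phi_lI_0=0$ for all $l\ge1$, and hence $\hat\Omega_lI_0=0$. It follows that $\hat\eta I^0=0$ for every $\eta\in\mathfrak g$.

Suppose that $\eta_1,\dots,\eta_\nu\in\mathfrak g$ have distinct weights and that no $w^0(\eta_i)$ vanishes identically. The coefficients of $w^0$ do not depend on the positions. So for generic fixed $t$ the functions $w^0(\eta_i)$ are linearly independent over $\C$, and for large $p$ so are their $p$-jets. By \eqref{eq:pairing} the matrix $(T^\alpha w^0)(\hat\eta_i)$ has rank $\nu$. Since the $\hat\eta_i$ annihilate all the $\dd I^0$, Lemma \ref{lem:cut}(3) bounds $\nu$.
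\end{proof}

We shall show that the elements of $\mathfrak g$ of large weight span all directions in which particles $1$ and $2$ can move with $M$ fixed. The following observation will be used twice.

\begin{lemma}\label{lem:span}
Let $f_1,\dots,f_\nu$ be analytic functions of one variable $X$ which are linearly independent modulo polynomials. Then for every $X_0$ and $l_0$ the vectors $\partial_X^l(f_1,\dots,f_\nu)(X_0)$, $l\ge l_0$, span $\C^\nu$.
\end{lemma}
\begin{proof}
A covector that annihilates these vectors gives a combination of the $f_i$ whose Taylor series terminates.
\end{proof}

Suppose that particle $1$ has a shock. Let $x_k^*=y_k+\tau_1m_k$ be the position of the freely moving particle $k$ at time $\tau_1$, and put
\[
a=x_1^*,\qquad X=e^{x_2^*-x_1^*}.
\]
The field $\xi(t)$ has a simple pole at $t=\tau_1$, which comes from the term $-s_1$ in $Q$. Let $\Delta$ be its residue. For a path $\Gamma$ that winds once around $\tau_1$ and does not wind around $\tau_2$, we have $\Omega_1=-2\pi i\Delta$. Thus $\Delta\in\mathfrak g$.

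\begin{proposition}\label{prop:twoshocks}
If both particles have shocks, then for every $l_0$ the elements of $\mathfrak g$ of weight at least $l_0$ span, at a generic point, all five directions with $M$ fixed.
\end{proposition}
\begin{proof}
Put $h=\tau_1-\tau_2$. At $t=\tau_1$ we have $r=1/X$ and $s_2=1/h$, so \eqref{eq:xi} gives
\[
\Delta\tau_1=\Delta a=\Delta M=0,\quad \Delta X=-1,\quad \Delta h=\frac hX,\quad \Delta m_2=-\frac2X\Bigl(m_2+\frac1h\Bigr).
\]
The functions $\kappa=hX$ and $q=(m_2+2/h)/X^2$ are annihilated by $\Delta$. In the coordinates $(X,q,\kappa,\tau_1,a,M)$ we therefore have $\Delta=-\partial_X$.

The residue $\Delta'$ of $\xi$ at $t=\tau_2$ also belongs to $\mathfrak g$. At that time $s_1=-1/h$, and $r$ has the value $r'=e^{-\omega h}/X$. Let $x_k'=x_k^*-hm_k$ be the positions at time $\tau_2$. From \eqref{eq:xi},
\begin{gather*}
\Delta'\tau_2=\Delta'x_2'=0,\qquad \Delta'\tau_1=hr',\qquad\Delta'x_1'=r',\\
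\Delta'm_2=-\Delta'm_1=2(m_1+1/h)r'.
\end{gather*}
It follows that
\begin{gather*}
\Delta'a=-(1+m_1h)r',\qquad\Delta'\log X=(3+3m_1h+m_2h)r',\\
\Delta'(m_2+2/h)=2m_1r'.
\end{gather*}
Substituting $m_2h=q\kappa X-2$ and $m_1h=M\kappa/X+2-q\kappa X$, we obtain
\begin{align*}
\Delta'\tau_1&=r'\,\kappa X^{-1},\\
\Delta'a&=r'\,(-M\kappa X^{-1}-3+q\kappa X),\\
\Delta'\log\kappa&=r'\,(3M\kappa X^{-1}+8-2q\kappa X),\\
\Delta'X&=r'\,(3M\kappa+7X-2q\kappa X^2),\\
\Delta'q&=r'\,\bigl(2MX^{-2}+(4/\kappa-6Mq\kappa)X^{-1}-16q+4q^2\kappa X\bigr).
\end{align*}
For $Mq\kappa\ne0$ these five Laurent polynomials in $X$ are linearly independent. Indeed, only the last contains $X^{-2}$, only the fourth contains $X^2$, and the first three span $X^{-1}$, $1$ and $X$. The common factor
\[
r'=X^{-1}\exp(-M\kappa/X-4+2q\kappa X)
\]
is not rational. Hence the five components of $\Delta'$ are linearly independent modulo polynomials in $X$. Now apply Lemma \ref{lem:span} to the fields $\ad_\Delta^l\Delta'=(-\partial_X)^l\Delta'$, which have weight $l+1$.
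\end{proof}

With only one shock there is only one residue, and we have to go to third order.

\begin{proposition}\label{prop:oneshock}
If particle $1$ has a shock and particle $2$ has none, then for every $l_0$ the elements of $\mathfrak g$ of weight at least $l_0$ span, at a generic point, all four directions with $M$ fixed.
\end{proposition}
\begin{proof}
Write $\tau=\tau_1$, $\sigma=t-\tau$, $\mu=m_2$ and $q=\mu/X^2$. We use the coordinates $(X,q,\tau,a,M)$, in which
\[
\mu=qX^2,\qquad\omega=M-2qX^2,\qquad r=e^{\omega\sigma}/X .
\]
Since $x_k^*=x_k-m_k\sigma$ and $\xi\sigma=\sigma\mu r$, equations \eqref{eq:xi} become
\begin{equation}\label{eq:xione}
\begin{aligned}
\xi\tau&=-\sigma\,qXe^{\omega\sigma},\\
\xi a&=(m_1\sigma-1)\,qXe^{\omega\sigma},\\
\xi\log q&=\bigl(2(3m_1+\mu)\sigma-6\bigr)\,qXe^{\omega\sigma},\\
\xi X&=\bigl(-1/\sigma+m_1+3\mu-\mu(3m_1+\mu)\sigma\bigr)e^{\omega\sigma}.
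\end{aligned}
\end{equation}
Thus again $\Delta=-\partial_X$, and
\[
\xi=f\Delta+\partial_tY,\qquad f=e^{\omega\sigma}/\sigma,
\]
where $Y(t)$ is entire in $t$ and decays at $-\infty$. Let $Y^*$ be its value at $\sigma=0$. We have $\int_{-\infty}^0(A+B\sigma)e^{\omega\sigma}\dd\sigma=A/\omega-B/\omega^2$. Using $m_1=(M+\omega)/2$ and $\mu=(M-\omega)/2$, we find
\begin{equation}\label{eq:Y}
\begin{aligned}
Y^*\tau&=\frac{qX}{\omega^2},&
Y^*a&=-qX\Bigl(\frac3{2\omega}+\frac M{2\omega^2}\Bigr),\\
Y^*\log q&=-qX\Bigl(\frac8\omega+\frac{4M}{\omega^2}\Bigr),\quad&
Y^*X&=\frac{M^2}{\omega^2}+\frac{3M}{2\omega}-\frac32 .
\end{aligned}
\end{equation}
Let $\Gamma$ wind once around $\tau$, and write $\oint$ for the integral along $\Gamma$ with respect to $t$.

\smallskip
\noindent\textbf{Claim I.} $\displaystyle\Omega_2=2\pi i\Bigl([\Delta,Y^*]+\frac{\Delta\omega}{\omega}\Delta\Bigr)$.

\smallskip
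Put $\mathcal E(t)=\int_{-\infty}^tf$ and $G=\int_{-\infty}^t\xi=\mathcal E\Delta+Y$. Then
\[
\Omega_2=\Phi_2-\tfrac12\Phi_1^2=\tfrac12\oint[\xi,G].
\]
The term $[\partial_tY,Y]$ is entire and contributes nothing. Integration by parts gives $\oint[\partial_tY,\mathcal E\Delta]=\oint[f\Delta,Y]$. Hence
\[
\Omega_2=\oint f\,[\Delta,Y]-\Bigl(\oint Yf\Bigr)\Delta+\frac12\Bigl(\oint(f\,\Delta\mathcal E-\mathcal E\,\Delta f)\Bigr)\Delta .
\]
The first integral equals $2\pi i[\Delta,Y^*]$, because $\Delta\tau=0$. Next, $Yf=(Y\omega)e^{\omega\sigma}-(Y\tau)\partial_tf$. So $\oint Yf=\oint(\xi\tau)f$, which is zero because $\xi\tau$ vanishes at $\sigma=0$. Finally $\Delta f=(\Delta\omega)e^{\omega\sigma}$ and $\Delta\mathcal E=(\Delta\omega)e^{\omega\sigma}/\omega$. One more integration by parts gives
\[
\oint f\,\Delta\mathcal E=-\oint\mathcal E\,\Delta f=2\pi i\,\Delta\omega/\omega .
\]
This proves Claim I.

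\smallskip
Fix $q,M\ne0$ and regard the components of $\Omega_2$ as functions of $X$. By \eqref{eq:Y} and Claim I, the components $\Omega_2\tau$ and $\Omega_2a$ are two independent combinations of $\partial_X(X/\omega)$ and $\partial_X(X/\omega^2)$. These two functions are even, and they have poles of orders two and three at the zeros of $\omega$. The component $\Omega_2X$ is odd and has poles of order three there. So these three components are linearly independent modulo polynomials. By Lemma \ref{lem:span}, the fields $\ad_\Delta^l\Omega_2$, $l\ge l_0$, span at least three dimensions.

They do not span four. The function
\[
H_0=3\log q-16a+4M\tau
\]
satisfies $\Delta H_0=0$ and, by \eqref{eq:Y}, $Y^*H_0=0$. Hence all the $\ad_\Delta^l\Omega_2$ annihilate $H_0$. The missing direction comes from $\Omega_3$.

\smallskip
\noindent\textbf{Claim II.} $\displaystyle\Omega_3H_0=2\pi i\,q\,\partial_X\Bigl(\frac1\omega+\frac{M+\mu}{2\omega^2}\Bigr)$.

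\smallskip
From \eqref{eq:xione}, $\xi H_0=-2(1+\omega\sigma)\mu r$. Therefore $U_1H_0=2\sigma\mu r$. By \eqref{eq:xi},
\[
\xi(2\sigma\mu r)=2\mu r^2\bigl((M+\mu)\sigma-1\bigr)=2q\bigl((M+\mu)\sigma-1\bigr)e^{2\omega\sigma}.
\]
Both integrands are entire, so $\Phi_1H_0=\Phi_2H_0=0$. The function $U_2H_0$ is entire as well, and its value at $\sigma=0$ is $q\bigl(1/\omega+(M+\mu)/(2\omega^2)\bigr)$. Thus $\Omega_3H_0=\Phi_3H_0=-\oint\xi U_2H_0$, which is $-2\pi i\Delta$ applied to this value. This proves Claim II.

\smallskip
At $\omega=0$ we have $M+\mu=3M/2\ne0$, so $\Omega_3H_0$ is not a polynomial in $X$. Since $(\ad_\Delta^l\Omega_3)H_0=\Delta^l(\Omega_3H_0)$, Lemma \ref{lem:span} gives, at each point, an $l\ge l_0$ for which $\ad_\Delta^l\Omega_3$ does not annihilate $H_0$.
\end{proof}

\begin{theorem}\label{thm:two}
If $J'$ consists of two adjacent particles, at least one of which has a shock, then $W_{J'}=V_{J'}$.
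\end{theorem}
\begin{proof}
By reflection we may assume that the left particle has a shock. By Lemma \ref{lem:weight} and the two propositions, each $w^0\in W^0$ annihilates all directions in which the two particles move with $m_1+m_2$ fixed. This holds on an open set, and hence identically. So $W^0\subset V_{J'}$. Lemma \ref{lem:cut}(2) gives $\dim W_{J'}\le\dim V_{J'}$, and we already know that $V_{J'}\subset W_{J'}$.
\end{proof}

\section{Any number of shockpeakons}\label{sec:many}

We return to the setting of \eqref{eq:split}, with $J$ a longer interval ending at $j$. The particle $j+1$ feels the particles of $J$ only through
\[
L_{j+1}=e^{-x_{j+1}}M_+,\qquad M_+=\sum_{k\in J}(m_k-s_k)e^{x_k}.
\]
Without shocks, $M_+$ is a finite sum of exponentials in $t$ with polynomial coefficients; see \cite[Section 2]{SZ1}. The induction step rests on the fact that a shock prevents $M_+$ from satisfying any linear differential equation of this kind.

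Put $c=m_{j+1}$ and $D=D_J$. Let $E$ be the field generated over $\C$ by $t$, the $e^{x_k}$ with $k\in J$, all the $s_k$, and all the $m_k$ other than $c$. Then $DE\subset E$ and $K_J\subset E(c)$. Let $\CC$ be the field of constants of $D$ in $E$. The constants of $D$ in $E(c)$ form the field $\CC(c)$. Put $E_1=\CC(t,s_{j+1})$, so that $DE_1\subset E_1$.

\begin{lemma}\label{lem:laplace}
Suppose that $W_J=V_J$ and that $J$ contains a particle $i$ with a shock. If $\Psi\in E(c)$ and $g\in E_1[c]$ satisfy
\[
(D-c)\Psi=gM_+,
\]
then $g=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:DA} and the hypothesis $W_J=V_J$, the elements of $\CC$ do not depend on $s_i$. The same is then true of the elements of $E_1$.

Suppose that $\Psi$ has a pole at $c=c_0$, where $c_0$ is algebraic over $E$. If $Dc_0\ne0$, then $D\Psi$ has a pole of higher order there, which is impossible. So all the poles are constants, and the monic denominator of $\Psi$ lies in $\CC[c]$. Multiplying $\Psi$ and $g$ by it, we may assume that $\Psi\in E[c]$.

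The additive map $\sum_lc^lf_l\mapsto\sum_lD^lf_l$ from $E[c]$ to $E$ annihilates $(D-c)\Psi$. Writing $g=\sum_lc^lg_l$, we get
\[
\sum_lD^l(g_lM_+)=0 .
\]
If $g\ne0$, this is a nontrivial linear relation over $E_1$ among $M_+,DM_+,D^2M_+,\dots$.

Now regard these functions as polynomials in $s_i$. By \eqref{eq:ode}, $Ds_i=-s_i^2+\Oh(s_i)$, the derivative $Dx_i$ does not depend on $s_i$, and the derivatives of all other variables have degree at most one in $s_i$. Since $M_+=-e^{x_i}s_i+\Oh(1)$, induction gives
\[
D^lM_+=(-1)^{l+1}\,l!\,e^{x_i}s_i^{\,l+1}+\Oh(s_i^{\,l}).
\]
The degrees are distinct, so there is no such relation.
\end{proof}

\begin{theorem}\label{thm:step}
If $W_J=V_J$ and $J$ contains a shock, then $W_{J'}=V_{J'}$.
\end{theorem}
\begin{proof}
Consider the forms
\[
e_1=\dd c,\qquad e_2=\dd x_{j+1}-t\,\dd c,\qquad e_3=\dd(1/s_{j+1}),
\]
where $e_3$ is omitted if $j+1\notin S$. They are annihilated by $\Lie_D$, and $V_J$ is the direct sum of their span and of the span of the defining basis of $V_{J'}$. By Lemma \ref{lem:cut}, $W^0\subset W_J=V_J$. Moreover $W^0$ contains that basis of $V_{J'}$.

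Suppose that $W_{J'}\ne V_{J'}$. Then $W^0$ meets the span of the $e_i$ in a nonzero space. Let $w_1^0,\dots,w_\nu^0$ be the reduced echelon basis of this space, and lift it to forms $w_1,\dots,w_\nu\in W_{J'}$ that are regular at $r=0$. Together with the basis of $V_{J'}$ they form a basis of $W_{J'}$ whose values at $r=0$ are independent. By Lemma \ref{lem:space},
\begin{equation}\label{eq:connection}
\Lie_{D_{J'}}w_1\equiv\sum_b\lambda_bw_b\pmod{V_{J'}},
\end{equation}
where the $\lambda_b$ are regular at $r=0$. Write $w_1^0=\sum a_ie_i$. At $r=0$, equation \eqref{eq:connection} becomes
\[
\sum_i(Da_i)e_i=\sum_b\lambda_b^0w_b^0 .
\]
In the pivot positions the $a_i$ equal $0$ or $1$. Hence all the $\lambda_b^0$ vanish, and then $Da_i=0$ for every $i$.

We evaluate \eqref{eq:connection} on $\Theta=\sum_{k\in J}\partial_{x_k}$. This vector field is annihilated by $V_{J'}$ and by the $e_i$, so $w_b(\Theta)=\Oh(r)$. The right hand side is therefore $\Oh(r^2)$. Since $[\Theta,D_{J'}]=D_1$, the left hand side is $D_{J'}(w_1(\Theta))+w_1(D_1)$. Write $w_1(\Theta)=r\psi+\Oh(r^2)$ with $\psi\in K_J$. The terms of first order in $r$ give
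\[
D(r\psi)+w_1^0(D_1)=0 .
\]
By \eqref{eq:ode}, $w_1^0(D_1)=gL_{j+1}$, where
\[
g=2(c+s_{j+1})(a_1-ta_2)+a_2-a_3/s_{j+1}
\]
and the last term is absent if $j+1\notin S$. Hence $\Psi=-e^{x_j}\psi\in E(c)$ satisfies $(D-c)\Psi=gM_+$. The $a_i$ lie in $\CC(c)$. After multiplication by their common denominator, Lemma \ref{lem:laplace} applies and gives $g=0$.

If $j+1\notin S$, then $g=2ca_1+a_2-2ca_2t$. If $j+1\in S$, put $\sigma=1/s_{j+1}=t-\tau$, where $\tau=\tau_{j+1}$ is a constant of $D$. Then
\[
g=2(a_1-\tau a_2)(c+1/\sigma)-a_2-(2ca_2+a_3)\sigma .
\]
Both $t$ and $\sigma$ have derivative $1$, so each is transcendental over the constants. In either case $g=0$ forces all the $a_i$ to vanish. This contradicts $w_1^0\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose two adjacent particles, one of which has a shock, and apply Theorem \ref{thm:two}. Add the remaining particles one at a time by Theorem \ref{thm:step} and its reflection. For $J=\{1,\dots,n\}$ we obtain $W_J=K_J\,\dd M$. By Lemma \ref{lem:DA}, $\dd H$ is proportional to $\dd M$, so $H$ is a function of $t$ and $M$. Since $H$ and $M$ are both conserved, $H$ does not depend on $t$.
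\end{proof}

\section{Shockpeakons after a collision; classification}\label{sec:class}

Until Theorem \ref{thm:collision} we assume that $n\ge2$ and $S\ne\emptyset$.

\begin{corollary}\label{cor:basic}
\mbox{}
\begin{enumerate}
\item[(1)] If \eqref{eq:ode} implies a Lax equation $\dot{\mathsf L}=[\mathsf B,\mathsf L]$ for a matrix $\mathsf L$ with differentially algebraic entries, then the spectrum of $\mathsf L$ depends only on $M$.
\item[(2)] Let $z(t;z^0)$ be the general solution of \eqref{eq:ode}, and let $G(z)$ be analytic. If $G(z(t;z^0))$ is a differentially algebraic function of $(t,z^0)$, then $G$ is a function of $M$. In particular every $x_k(t;z^0)$, every $m_k(t;z^0)$ and every $s_k(t;z^0)$ with $k\in S$ is hypertranscendental.
\item[(3)] On a level set $M=M_0\ne0$, every differentially algebraic first integral is constant.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) apply Theorem \ref{thm:main} to the traces of the powers of $\mathsf L$. For (2) apply it to the first integral $H(t,z)=G(z(-t;z))$. For (3) note that $(x(\lambda t),\lambda m(\lambda t),\lambda s(\lambda t))$ is a solution whenever $(x,m,s)$ is. So a first integral $H$ on the level set extends to the first integral $H(tM/M_0,\,x,\,M_0m/M,\,M_0s/M)$ of the full system.
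\end{proof}

For pure peakons the outgoing velocities are the reciprocals of the eigenvalues of the spectral problem \cite{LS}. They are thus algebraic functions of the $m_k$ and $e^{x_k}$. Shocks change this completely.

\begin{corollary}\label{cor:velocities}
There is a nonempty open set of real data, with $s_k>0$ for $k\in S$, on which the solution exists for all $t\ge0$ and the limits $c_k=\lim_{t\to\infty}\dot x_k(t)$ exist. Each $c_k$ is a real analytic and hypertranscendental function of the data.
\end{corollary}
\begin{proof}
Fix real $m_1<\dots<m_n$ and $s_k>0$ for $k\in S$. Take a small complex neighbourhood of these values on which $\operatorname{Re}(m_{k+1}-m_k)\ge2\gamma$ and $\operatorname{Re}(1/s_k)\ge2\gamma$, for some $\gamma>0$. Put $\rho=\max_k\abs{r_k}$ and suppose $\rho(0)\le\varepsilon$. While $m$ and $s$ stay bounded, \eqref{eq:ode} gives
\[
\dot m_k=\Oh(\rho),\qquad \frac{\dot r_k}{r_k}=m_k-m_{k+1}+\Oh(\rho),\qquad \frac{\dd}{\dd t}\frac1{s_k}=1+\frac{\Oh(\rho)}{s_k}.
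\]
For small $\varepsilon$ a continuity argument yields, for all $t\ge0$,
\[
\rho\le\varepsilon e^{-\gamma t},\qquad m_k(t)=m_k(0)+\Oh(\varepsilon),\qquad \frac1{s_k(t)}=\frac1{s_k(0)}+t+\Oh(\varepsilon).
\]
Hence $m_k(t)$ and $\dot x_k(t)$ converge uniformly to a holomorphic first integral $c_k$. Cauchy's estimates give $\partial c_k/\partial m_l=\delta_{kl}+\Oh(\varepsilon)$ on a smaller neighbourhood, so $c_k$ is not a function of $M$. Now apply Theorem \ref{thm:main}.
\end{proof}

These statements concern the dependence on the data. There is also one about individual solutions. Recall that a function of $t$ is \emph{Liouvillian} if it lies in a field obtained from $\C$ by finitely many extensions $L\subset L(\theta)$, in each of which $\theta$ is algebraic over $L$, or $\dot\theta\in L$, or $\dot\theta/\theta\in L$.

\begin{corollary}\label{cor:liouville}
For Lebesgue almost all initial data, none of the functions $x_k(t)$, $m_k(t)$ and $s_k(t)$ (the last for $k\in S$) is Liouvillian.
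\end{corollary}
\begin{proof}
Let $Z$ be the list consisting of $e^{x_1},\dots,e^{x_n}$, $m_2,\dots,m_n$ and the $s_k$, $k\in S$. By Theorem \ref{thm:main} the constants of $\C(M,Z)$ under the flow form the field $\C(M)$. So the Wronskian of the monomials in $Z$ of degree at most $l$ is a nonzero rational function for each $l$ (compare \cite{Per}). Take data with $M\ne0$ at which none of these Wronskians vanishes. This excludes a null set. The functions $Z(t)$ are then algebraically independent over $\C$.

We show that they remain independent over every Liouvillian field, which implies the assertion. Suppose that they are independent over $L$ but not over $L(\theta)$, where the extension is of one of the three kinds above. Then $\theta$ is transcendental over $L$ and algebraic over $L(Z(t))$, say of degree $\nu$. If $\dot\theta\in L$, let $Y$ be the mean of the conjugates of $\theta$ over $L(Z(t))$; then $\dot Y=\dot\theta$. If $\dot\theta/\theta\in L$, let $Y$ be their product; then $\dot Y/Y=\nu\dot\theta/\theta$.

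In both cases $Y$ is a rational function of $Z$ with coefficients in $L$. By the independence of $Z(t)$ over $L$, the equation for $\dot Y$ holds identically in $Z$. So $Y-\theta$, or $Y\theta^{-\nu}$, is a differentially algebraic first integral on the level set of $M$. By Corollary \ref{cor:basic}(3) it is constant. Then $Y\in L$ and $\theta$ is algebraic over $L$, a contradiction.
\end{proof}

It could still be that the shockpeakons born in collisions of ordinary multipeakons are exceptional. They are not. We use the following result of \cite{SZ1,SZ2}. When a single pair $(j,j+1)$ of multipeakons with nonzero masses collides, the positions, the other masses and $m_j+m_{j+1}$ have finite limits. Moreover the limit of $u$ is of the form \eqref{eq:ansatz}, with one shock of strength
\[
\lim\tfrac12(m_j-m_{j+1})(x_{j+1}-x_j)>0 .
\]
For three particles every collision involves a single pair \cite[Section 3]{SZ1}.

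\begin{theorem}\label{thm:collision}
Let $n\ge3$. Consider the $n$-multipeakon data whose first collision involves a single pair. For almost all of them, none of the positions, masses or the shock strength of the entropy solution just after the collision is a Liouvillian function of time. In particular this holds for almost every colliding triple.
\end{theorem}
\begin{proof}
Replace the variables of the colliding pair by
\[
\bar x=\tfrac12(x_j+x_{j+1}),\quad h=x_{j+1}-x_j,\quad\bar m=m_j+m_{j+1},\quad\bar s=\tfrac12(m_j-m_{j+1})h,
\]
so that $m_j=\bar m/2+\bar s/h$ and $m_{j+1}=\bar m/2-\bar s/h$. We claim that the peakon equations are analytic at $h=0$ in these variables.

The pair acts on the other particles through $m_je^{\mp h/2}+m_{j+1}e^{\pm h/2}$, which is analytic. Let $v(x)$ be the field created by the other particles. Write $v_k=v(x_k)$ and $v_k'=v_x(x_k)$. Then
\begin{align*}
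\dot{\bar x}&=\tfrac12\bar m(1+e^{-h})+\tfrac12(v_j+v_{j+1}),\\
\dot h&=-2\bar s\,\frac{1-e^{-h}}h+v_{j+1}-v_j,\\
\dot{\bar m}&=-\bar m(v_j'+v_{j+1}')+2\bar s\,\frac{v'_{j+1}-v_j'}h,\\
\dot{\bar s}&=2\bar s^2\,\frac{he^{-h}-1+e^{-h}}{h^2}-\tfrac12\bar m^2he^{-h}\\
&\qquad+\tfrac12\bar mh(v'_{j+1}-v'_j)-\bar s(v_j'+v_{j+1}')+\bar s\,\frac{v_{j+1}-v_j}h .
\end{align*}
All the right hand sides are analytic at $h=0$, and there $\dot h=-2\bar s<0$.

The trajectory thus crosses the hypersurface $h=0$ transversally. So the map that sends the initial data to the collision time and the state at the collision is a local analytic diffeomorphism. That state is a datum for \eqref{eq:ode} with $n-1\ge2$ particles and one shock. By \cite{L,CK} the solution of \eqref{eq:ode} gives the entropy solution up to the next collision. The exceptional set of Corollary \ref{cor:liouville} pulls back to a null set.
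\end{proof}

Table \ref{table:1} lists the differentially algebraic first integrals in all cases. In its first row $\lambda_j$ are the eigenvalues and $b_j$ the residues of the Weyl function \cite{LS,SZ1}.

\begin{table}[ht]
\caption{Shocks and first integrals}
\centering
\begin{tabular}{c c c c}
\hline\hline
Shocks & Particles & Number of integrals & Integrals\\[0.5ex]
\hline
none & any $n$ & $2n$ & $\lambda_j,\ b_je^{-t/\lambda_j}$\\
one & $n=1$ & $3$ & $m_1,\ x_1-tm_1,\ t-1/s_1$\\
at least one & $n\ge2$ & $1$ & $M$\\[1ex]
\hline
\end{tabular}
\label{table:1}
\end{table}

\begin{remark}
These results do not say that the motion is chaotic. Corollary \ref{cor:velocities} exhibits $n$ analytic first integrals on an open set; the point is that they are hypertranscendental. Nor do the results exclude explicit solutions on special invariant subsets, such as antisymmetric configurations, on which $M=0$.
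\end{remark}

\begin{thebibliography}{99}

\bibitem{BSS} R.~Beals, D.~H.~Sattinger and J.~Szmigielski, Multipeakons and the classical moment problem, \emph{Adv. Math.} 154 (2000), 229--257.

\bibitem{Cas} G.~Casale, Morales--Ramis theorems via Malgrange pseudogroup, \emph{Ann. Inst. Fourier} 59 (2009), 2593--2610.

\bibitem{CD} G.~Casale and D.~Davy, Sp\'ecialisation du groupo\"{\i}de de Galois d'un champ de vecteurs, \emph{Ann. Inst. Fourier} 72 (2022).

\bibitem{CW} G.~Casale and J.-A.~Weil, Galoisian methods for testing irreducibility of order two nonlinear differential equations, \emph{Pacific J. Math.} 297 (2018), 299--337.

\bibitem{CK} G.~M.~Coclite and K.~H.~Karlsen, On the well-posedness of the Degasperis--Procesi equation, \emph{J. Funct. Anal.} 233 (2006), 60--91.

\bibitem{DHH} A.~Degasperis, D.~D.~Holm and A.~N.~W.~Hone, A new integrable equation with peakon solutions, \emph{Theoret. and Math. Phys.} 133 (2002), 1463--1474.

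\bibitem{DP} A.~Degasperis and M.~Procesi, Asymptotic integrability, in \emph{Symmetry and Perturbation Theory (Rome, 1998)}, World Scientific, 1999, 23--37.

\bibitem{Kol} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{L} H.~Lundmark, Formation and dynamics of shock waves in the Degasperis--Procesi equation, \emph{J. Nonlinear Sci.} 17 (2007), 169--198.

\bibitem{LS} H.~Lundmark and J.~Szmigielski, Degasperis--Procesi peakons and the discrete cubic string, \emph{Int. Math. Res. Pap.} 2005, no.~2, 53--116.

\bibitem{LSview} H.~Lundmark and J.~Szmigielski, A view of the peakon world through the lens of approximation theory, \emph{Physica D} 440 (2022), 133446.

\bibitem{LYY} Z.~Luo, W.~Ye and Z.~Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis--Procesi equation, arXiv:2611.39877.

\bibitem{Mag} W.~Magnus, On the exponential solution of differential equations for a linear operator, \emph{Comm. Pure Appl. Math.} 7 (1954), 649--673.

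\bibitem{Mal} B.~Malgrange, Le groupo\"{\i}de de Galois d'un feuilletage, \emph{Monogr. Enseign. Math.} 38 (2001), 465--501.

\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 845--884.

\bibitem{Per} J.~V.~Pereira, Vector fields, invariant varieties and linear systems, \emph{Ann. Inst. Fourier} 51 (2001), 1385--1405.

\bibitem{Rubel} L.~A.~Rubel, A survey of transcendentally transcendental functions, \emph{Amer. Math. Monthly} 96 (1989), 777--788.

\bibitem{SZ1} J.~Szmigielski and L.~Zhou, Peakon-antipeakon interactions in the Degasperis--Procesi equation, arXiv:1301.0171.

\bibitem{SZ2} J.~Szmigielski and L.~Zhou, Shock creation and Painlev\'e property of colliding peakons in the Degasperis--Procesi equation, arXiv:1302.1377.

\bibitem{Z} S.~L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

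\end{thebibliography}

\end{document}
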